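\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}

\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[nameinlink,noabbrev,capitalise]{cleveref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Sparse Nonnegative Convolution Without Length Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For \(A,B\in\mathbb Z_{\ge0}^n\) with \(t=|\supp(A\star B)|\), we give a short, self-contained proof that a Las Vegas algorithm can compute \(A\star B\) in \(O(t\log t)\) expected time, and in \(O(t\log t\log\frac1\delta)\) time with probability at least \(1-\delta\). The simplest previous proof, due to Vaughn~\cite{Vau26}, runs one recovery algorithm for vectors of polynomial length inside a second one that reduces the length. Ours has a single layer. We append to each index four random multiples of it modulo a power of two. For every \(n\), this splits each output entry into at most \(16\) pieces, and on these pieces there is a hash family that is both exactly additive and universal. One loop over halving table sizes then recovers all the pieces.
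\end{abstract}

\section{Introduction}

Given \(A,B\in\mathbb Z_{\ge0}^n\), we want to compute the vector \(C=A\star B\) with entries \(C_z=\sum_{x+y=z}A_xB_y\). The Fast Fourier Transform (FFT) does this in \(O(n\log n)\) time. The aim in sparse convolution is to replace \(n\) in this bound by the number \(t\) of nonzero entries of \(C\). Cole and Hariharan~\cite{CH02} achieved \(O(t\log^2n)\) with a Las Vegas algorithm. Bringmann, Fischer, and Nakos reached \(O(t\log t)\), up to an additive polylogarithmic term, with a Monte Carlo algorithm~\cite{BFN21}, and \(O(t\log t\log\log t)\) with a Las Vegas algorithm~\cite{BFN22}. The first \(O(t\log t)\)-time Las Vegas algorithm is due to Jin and Xu~\cite{JX24} and rests on the large sieve inequality and Prony's method. Vaughn~\cite{Vau26} obtained the same expected time by elementary means, and his is the simplest proof we know of. It first reduces the problem to six instances of length \(t^{O(1)}\). Each of these is solved by splitting indices into digits and running a staged recovery procedure, and a second recovery procedure decodes the answer from the six results. We prove his theorem directly for all \(n\), with one recovery procedure and no reduction. Like his, our tail bound does not reach that of Jin and Xu, who obtain time \(O(t\log t)\) with probability \(1-1/t\).

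\begin{restatable}[Sparse nonnegative convolution]{theorem}{mainthm}
\label{thm:main}
Given \(A,B\in\mathbb Z_{\ge0}^n\), a Las Vegas algorithm can compute \(A\star B\) in expected time \(O(t\log(t+2))\), where \(t=|\supp(A\star B)|\). For any \(0<\delta\le1/2\), its trials can be scheduled so that, with probability at least \(1-\delta\), the running time is
\[
    O\bigl(t\log(t+2)\log(1/\delta)\bigr).
\]
\end{restatable}

\paragraph{Technical overview.}
As explained in~\cite{BFN21}, the problem would be easy given a hash family that is both additive and universal. We would hash \(A\) and \(B\) into \(O(t)\) buckets, convolve by FFT, and read off the entries of \(C\) that are alone in their buckets. We would then repeat with half as many buckets, subtracting the entries already found. The standard universal families are only almost additive. They split each \(C_z\) among a few buckets, in proportions that change with the hash function, so knowing \(C_z\) does not tell us what to subtract.

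Our remedy is to sample the non-additive part of the hash function only once. Fix a large power of two \(W\), draw \(\sigma_1,\ldots,\sigma_4\in\{0,\ldots,W-1\}\), and give each index \(x\) the four labels \(\sigma_ix\bmod W\). The sum of the labels of \(x\) and \(y\) is determined by \(z=x+y\) and four overflow bits. These bits split \(C_z\) into at most \(16\) pieces, and we recover the pieces instead of \(C_z\). Each pass hashes by a fresh random linear combination of the labels modulo a prime \(p\). This hash is exactly additive, so every known piece can be subtracted from the right bucket. It is also universal, unless two pieces agree modulo \(p\) in all four labels, an event of probability \(O(t^2/p^4)\).

It therefore suffices to finish before \(p\) drops below about \(\sqrt t\). A pass with \(p\) buckets reduces \(s\) missing pieces to \(O(s^2/p)\) in expectation. So while \(p\) halves from pass to pass, \(s\) can be made to drop by a factor of four, and nothing is missing when \(p\) reaches \(\Theta(\sqrt t)\).

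The new step is this random lift and its analysis in \cref{sec:lift}. It replaces both the digit representation and the length reduction of~\cite{Vau26}. The other ingredients are known. Lifting to a carry-free instance of constant dimension and hashing it by an inner product is the central idea of~\cite{Vau26}; such hashing also appears in sparse interpolation~\cite{AR14,AGR16}. Each single label is a form of linear hashing without primes~\cite{Die96,BFN22}. Reading an index from a first moment goes back to Huang~\cite{Hua19}, and the second-moment test and the \(\ell_1\) certificate come from~\cite{BFN22}. Peeling with shrinking tables is from~\cite{GLPS10}, and the quadratic progress of a pass was exploited in~\cite{BFN21}. We prove everything we use from these papers.

\section{Preliminaries}

Let \([n]=\{0,\ldots,n-1\}\). A sparse vector \(V\) is stored as a list of the pairs \((u,V_u)\) with \(u\in\supp(V)=\{u:V_u\ne0\}\). Throughout, \(C=A\star B\), and \(a,b,t\) are the support sizes of \(A,B,C\). The problem is trivial if \(A\) or \(B\) is zero, so assume that neither is. By nonnegativity, \(\supp(C)\) contains a translate of each input support, so \(\max\{a,b\}\le t\).

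As in~\cite{Vau26}, the machine is a word RAM on which \(n\) and the input entries fit in \(O(1)\) words. Arithmetic on \(O(1)\)-word integers and drawing a random word take constant time. The FFT computes the ordinary convolution, or the cyclic convolution \(\star_m\), of two length-\(m\) vectors with \(O(1)\)-word integer entries in \(O(m\log(m+2))\) time. The only other fact we need is Bertrand's postulate, that \([m,2m]\) contains a prime for every integer \(m\ge1\).

Fix a power of two \(W\ge256n^2\) that fits in \(O(1)\) words, such as \(2^{cw}\) for the word length \(w\) and a suitable constant \(c\). Every integer we compute is polynomially bounded in \(W\) and \(\norm A_1\norm B_1\), so it also fits in \(O(1)\) words.

\section{Random Lift}
\label{sec:lift}

For \(u\in[(2W)^5]\), let \(u_0,\ldots,u_4\) be the digits of \(u\) in base \(2W\). Put \(\sigma_0=1\), draw \(\sigma_1,\ldots,\sigma_4\in[W]\) independently and uniformly, and define
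\[
    \lambda(x)=\sum_{i=0}^4(\sigma_ix\bmod W)\,(2W)^i
    \qquad(x\in[n]).
\]
The lowest digit of \(\lambda(x)\) is \(x\), so \(\lambda\) is injective. Define sparse vectors by \(\widehat A_{\lambda(x)}=A_x\) and \(\widehat B_{\lambda(y)}=B_y\), with all other entries zero, and let \(D=\widehat A\star\widehat B\). We call the elements of \(\supp(D)\) \emph{terms}.

The digits of \(\lambda(x)\) and \(\lambda(y)\) are less than \(W\), so adding them produces no carries. Each term has the form \(u=\lambda(x)+\lambda(y)\) with \(A_xB_y>0\), and therefore satisfies
\begin{equation}
\label{eq:digits}
    u_0=x+y\in\supp(C),
    \qquad
    u_i\equiv\sigma_iu_0\pmod W
    \quad(1\le i\le4).
\end{equation}

\begin{lemma}[Lifting]
\label{lem:lift}
There are at most \(16t\) terms, and \(C_z=\sum_{u:\,u_0=z}D_u\) for every \(z\).
\end{lemma}

\begin{proof}
By \eqref{eq:digits}, there are \(t\) choices for \(u_0\) and then two for each \(u_i\in[2W]\). Both sides of the identity are the sum of \(A_xB_y\) over the pairs with \(x+y=z\).
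\end{proof}

Call a prime \(p\) \emph{separating} if any two distinct terms \(u,v\) have \(u_i\not\equiv v_i\pmod p\) for some \(1\le i\le4\).

\begin{lemma}[Separation]
\label{lem:separation}
An odd prime \(p\le W/(2n)\) fails to be separating with probability at most \(t^2(8/p)^4\).
\end{lemma}

\begin{proof}
By \eqref{eq:digits}, distinct terms with \(u_0=v_0\) differ by exactly \(W\) in some digit, and \(p\nmid W\). So only pairs with \(u_0\ne v_0\) can violate the condition.

Fix distinct \(z,z'\in\supp(C)\) and let \(\rho_i=\sigma_i(z-z')\bmod W\). For all terms \(u,v\) with \(u_0=z\) and \(v_0=z'\), \eqref{eq:digits} gives \(u_i-v_i\in\rho_i+\{-2W,-W,0,W\}\). Hence, if some such pair violates the condition, then each of \(\rho_1,\ldots,\rho_4\) is congruent modulo \(p\) to one of \(2W,W,0,-W\).

The \(\rho_i\) are independent, and each is uniform on \(\{0,g,\ldots,(\ell-1)g\}\), where \(g=\gcd(z-z',W)\) and \(\ell=W/g\). Since \(g<2n\), we have \(\ell\ge p\). Since \(g\) is a power of two, it is invertible modulo \(p\). A residue class modulo \(p\) thus contains at most \(\lceil\ell/p\rceil\le2\ell/p\) of these \(\ell\) values. So all four \(\rho_i\) land in the four given classes with probability at most \((8/p)^4\). Sum this over the at most \(t^2\) pairs \(z,z'\).
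\end{proof}

\section{Peeling Isolated Terms}
\label{sec:pass}

In this section the lift is fixed. Let \(m\) be a power of two and let \(p\ge m\) be prime. Draw \(\alpha_1,\ldots,\alpha_4\in[m]\) independently and uniformly, and send \(u\) to the \emph{bucket}
\[
    h(u)=\sum_{i=1}^4\alpha_iu_i\bmod p.
\]
As there are no carries, \(h(\lambda(x)+\lambda(y))=h(\lambda(x))+h(\lambda(y))\) in \(\mathbb Z_p\). The \emph{moments} of a vector \(V\) supported in \([(2W)^5]\) are the length-\(p\) vectors \(V^{(0)},V^{(1)},V^{(2)}\) given by
\[
    V^{(e)}_r=\sum_{u:\,h(u)=r}u^eV_u.
\]
Additivity of \(h\) and the binomial expansion of \((\lambda(x)+\lambda(y))^e\) give
\begin{equation}
\label{eq:moments}
    D^{(e)}=\sum_{f=0}^e\binom ef\,
    \widehat A^{(f)}\star_p\widehat B^{(e-f)}.
\end{equation}

A \emph{partial result} \(R\) is a list of pairs \((u,D_u)\) for distinct terms \(u\), which we also view as a sparse vector. The terms it omits are \emph{missing}. Thus \(D-R\) is nonnegative, and its support is the set of missing terms.

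\begin{algorithm}[H]
\caption{\(\textsc{Pass}(\widehat A,\widehat B,R,m,p)\)}
\label{alg:pass}
\begin{algorithmic}[1]
\Require Lifted inputs, a partial result \(R\), a power of two \(m\), and a prime \(p\ge m\)
\Ensure The list \(R\), extended in place
\State Draw \(h\) and compute the moments of \(\widehat A\), \(\widehat B\), and \(R\)
\State Compute the moments \(X,Y,Z\) of \(D-R\) as \(D^{(e)}-R^{(e)}\) for \(e=0,1,2\), using \eqref{eq:moments}
\For{\(r\in\mathbb Z_p\)}
    \If{\(X_r>0\) and \(X_rZ_r=Y_r^2\)}
        \State Append \((Y_r/X_r,\,X_r)\) to \(R\)
    \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[One pass]
\label{lem:pass}
\Cref{alg:pass} takes \(O(a+b+|R|+p\log p)\) time, and afterwards \(R\) is still a partial result. If \(p\) is separating and at most \(s\) terms are missing before the pass, then the expected number missing after it is at most \(s^2/m\).
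\end{lemma}

\begin{proof}
The work consists of scans of three lists, six cyclic convolutions, and a scan of the buckets. For \(V=D-R\), expanding the products gives
\[
    X_rZ_r-Y_r^2=\sum_{\substack{u<v\\h(u)=h(v)=r}}(u-v)^2\,V_uV_v.
\]
Since \(V\ge0\), the test accepts bucket \(r\) if and only if it holds exactly one missing term \(u\). In that case \(X_r=D_u\) and \(Y_r=uD_u\), so the appended pair is \((u,D_u)\).

Now let \(p\) be separating and let \(u\ne v\) be missing terms. Choose \(1\le i\le4\) with \(u_i\not\equiv v_i\pmod p\). Whatever the other three coefficients are, at most one \(\alpha_i\in[m]\) gives \(h(u)=h(v)\). So \(u\) and \(v\) collide with probability at most \(1/m\), and each missing term stays missing with probability at most \(s/m\).
\end{proof}

\section{A Peeling Trial}
\label{sec:trial}

A trial at \emph{level} \(k\) guesses that there are at most \(4^k\) terms. It samples one lift and makes one pass for each of the table sizes \(64\cdot4^k,\,32\cdot4^k,\,\ldots,\,64\cdot2^k\).

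\begin{algorithm}[H]
\caption{\(\textsc{Trial}(A,B,k)\)}
\label{alg:trial}
\begin{algorithmic}[1]
\Require \(A,B\in\mathbb Z_{\ge0}^n\) and an integer \(k\ge1\) with \(\max\{a,b\}\le4^k<n\)
\Ensure \(A\star B\) or \(\mathsf{fail}\)
\State Draw \(\sigma_1,\ldots,\sigma_4\), build \(\widehat A\) and \(\widehat B\), and let \(R\) be the empty list
\For{\(j=k,k-1,\ldots,0\)}
    \State Let \(m_j=2^{k+j+6}\) and let \(p_j\) be the least prime in \([m_j,2m_j]\)
    \State \(\textsc{Pass}(\widehat A,\widehat B,R,m_j,p_j)\)
\EndFor
\If{\(\norm R_1\ne\norm A_1\norm B_1\)}
    \State \Return \(\mathsf{fail}\)
\EndIf
\State \Return the sparse vector with entries \(\sum_{u:\,u_0=z}R_u\)
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Peeling trial]
\label{lem:trial}
\Cref{alg:trial} runs in \(O(k4^k)\) time and returns either \(A\star B\) or \(\mathsf{fail}\). If \(4^k\ge16t\), it fails with probability at most \(1/7\).
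\end{lemma}

\begin{proof}
By \cref{lem:pass}, \(R\) is always a partial result. Since \(\norm D_1=\norm A_1\norm B_1\), the final test accepts exactly when no term is missing. The output is then \(C\) by \cref{lem:lift}.

A pass appends at most one pair per bucket, so \(|R|\le\sum_jp_j=O(4^k)\) throughout. The \(k+1\) passes therefore cost \(\sum_jO(4^k+p_j\log p_j)=O(k4^k)\). The same bound covers finding the primes with the sieve of Eratosthenes, and sorting \(R\) by \(u_0\) to form the output.

Suppose that \(4^k\ge16t\). Each \(p_j\) is odd and at most \(128\cdot4^k<128n\le W/(2n)\). By \cref{lem:separation} and \(t^2\le16^k\), the probability that some \(p_j\) is not separating is at most
\[
    \sum_{j\ge0}16^k\cdot2^{-4(k+j+3)}<2^{-11}.
\]
Fix a lift for which every \(p_j\) is separating. By \cref{lem:lift}, at most \(4^k\) terms are missing before the first pass, which has \(j=k\). Condition on any history in which at most \(4^j\) terms are missing before pass \(j\). This pass draws a fresh \(h\), so by \cref{lem:pass} and Markov's inequality it leaves more than \(4^{j-1}\) terms missing with probability at most
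\[
    \frac{16^j}{m_j\,4^{j-1}}=2^{j-k-4}.
\]
These bounds sum over \(0\le j\le k\) to less than \(1/8\). If no pass exceeds its threshold, then at most \(4^{-1}\) terms are missing at the end, that is, none. Finally, \(1/8+2^{-11}<1/7\).
\end{proof}

\mainthm*

\begin{proof}
The schedule has an integer parameter \(q\ge1\). Visit the levels \(k\) in increasing order, starting from the least \(k\ge1\) with \(4^k\ge\max\{a,b\}\). If \(4^k\ge n\), compute \(A\star B\) by a dense FFT and stop. Otherwise run \(q\) independent trials at level \(k\), and stop if one succeeds. By \cref{lem:trial}, the output is always correct and level \(k\) costs \(O(qk4^k)\).

Let \(K\) be the least integer with \(4^K\ge16t\). Since \(\max\{a,b\}\le t\), the starting level is at most \(K\). The levels up to \(K\) cost \(O(qK4^K)=O(qt\log(t+2))\) in total, and level \(K+\ell\) is reached with probability at most \(7^{-q\ell}\). For \(q=1\), the expected cost of the levels beyond \(K\) is
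\[
    \sum_{\ell\ge1}7^{-\ell}\cdot O\bigl((K+\ell)\,4^{K+\ell}\bigr)=O(K4^K)=O(t\log(t+2)),
\]
which gives the first claim. For \(q=\lceil\log_2(1/\delta)\rceil\), the algorithm goes beyond level \(K\) with probability at most \(7^{-q}\le\delta\), which gives the second.
\end{proof}

\begin{thebibliography}{GLPS10}

\bibitem[AGR16]{AGR16}
Andrew Arnold, Mark Giesbrecht, and Daniel~S. Roche.
\newblock Faster sparse multivariate polynomial interpolation of straight-line programs.
\newblock \emph{Journal of Symbolic Computation}, 75, 2016. arXiv:1412.4088.

\bibitem[AR14]{AR14}
Andrew Arnold and Daniel~S. Roche.
\newblock Multivariate sparse interpolation using randomized Kronecker substitutions.
\newblock In \emph{ISSAC}, 2014. arXiv:1401.6694.

\bibitem[BFN21]{BFN21}
Karl Bringmann, Nick Fischer, and Vasileios Nakos.
\newblock Sparse nonnegative convolution is equivalent to dense nonnegative convolution.
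\newblock In \emph{STOC}, 2021. arXiv:2105.05984.

\bibitem[BFN22]{BFN22}
Karl Bringmann, Nick Fischer, and Vasileios Nakos.
\newblock Deterministic and Las Vegas algorithms for sparse nonnegative convolution.
\newblock In \emph{SODA}, 2022. arXiv:2107.07625.

\bibitem[CH02]{CH02}
Richard Cole and Ramesh Hariharan.
\newblock Verifying candidate matches in sparse and wildcard matching.
\newblock In \emph{STOC}, 2002.

\bibitem[Die96]{Die96}
Martin Dietzfelbinger.
\newblock Universal hashing and \(k\)-wise independent random variables via integer arithmetic without primes.
\newblock In \emph{STACS}, 1996.

\bibitem[GLPS10]{GLPS10}
Anna~C. Gilbert, Yi~Li, Ely Porat, and Martin~J. Strauss.
\newblock Approximate sparse recovery: optimizing time and measurements.
\newblock In \emph{STOC}, 2010.

\bibitem[Hua19]{Hua19}
Qiao-Long Huang.
\newblock Sparse polynomial interpolation over fields with large or zero characteristic.
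\newblock In \emph{ISSAC}, 2019.

\bibitem[JX24]{JX24}
Ce~Jin and Yinzhan Xu.
\newblock Shaving logs via large sieve inequality: faster algorithms for sparse convolution and more.
\newblock In \emph{STOC}, 2024. arXiv:2403.20326.

\bibitem[Vau26]{Vau26}
Trevor Vaughn.
\newblock A simple Las Vegas algorithm for sparse nonnegative convolution.
\newblock arXiv:2608.16123, 2026.

\end{thebibliography}

\end{document}
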